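# Lyapunov exponents and Kolmogorov–Sinai entropy of the self-bound $N$-body billiard: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the convex billiard formed by $N$ particles in the plane whose mutual distances are bounded. Its chaotic behavior has so far been known from simulations only. For $N=3$ and every angular momentum close to the maximal one, we prove that almost every trajectory has $2N-4=2$ positive Lyapunov exponents. The Kolmogorov–Sinai (KS) entropy is positive and diverges like $(1-L^2/L_{\max}^2)^{-1/2}$. At zero angular momentum we construct, for every large $N$, an orbit with $2N-4$ positive exponents whose sum grows linearly with $N$. We also derive the exact collision rate and the bound $h_{\rm KS}<4N$.

## I. Introduction

A convex billiard can be chaotic only by defocusing [1]. The standard proofs of chaos keep the focusing parts of the boundary far apart, both for spherical caps [2] and for cylinders [3,4]. This condition has been relaxed for intersections of two very unequal disks in the plane [5,6]. In higher dimensions, cylindrical walls may also support stable motion [7].

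Papenbrock introduced a convex billiard of this difficult kind as a model of self-bound matter [8]. It consists of $N$ free particles that interact when a pair distance reaches a fixed maximum, so the table is an intersection of cylinders. His simulations at zero angular momentum gave $2N-4$ positive Lyapunov exponents, with a KS entropy and a collision rate linear in $N$ [9]. Further numerical evidence for $N=3$ appears in [10]. The walls meet at corners and free paths can be arbitrarily short, so the separation criteria do not apply. We know of no proof that this billiard has positive entropy for any $N$.

Here we give such a proof for three bodies, and we obtain linear laws for many bodies. The closest earlier result is Wojtkowski's theorem that a particle falling in a wide wedge is completely hyperbolic [11,12]. The rapidly rotating three-body system tends to such a wedge, and we use his quadratic form. To our recollection, wedge approximations of rotating systems are also discussed in [12], and we claim no novelty for this limit. The new step is to pass from the limit to the billiard itself. Continuity does not suffice, because the quadratic form does not increase uniformly and arbitrarily many collisions can occur in a bounded time.

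Section II fixes the notation. Section III states the results and proves the upper bound. Sections IV and V treat defocusing for three bodies and for $N$ bodies, and Section VI lists what remains open.

## II. The billiard and its tangent map

We place $N\ge3$ unit masses at points $r_i\in\mathbb C$ with $|r_i-r_j|\le1$ and $\sum r_i=0$. Write $q=(r_1,\dots,r_N)$ and $v=\dot q$, and let a dot between vectors denote the real scalar product. The energy $E=|v|^2/2$ and the angular momentum $L=iq\cdot v$ are conserved. As in [9], we take $E=N$. Entropies and averages refer to the Liouville measure on a shell of fixed $E$ and $L$. Almost every trajectory avoids corners and tangencies and has finitely many collisions in finite time.

Each wall is a cylinder of radius $R=1/\sqrt2$. At a collision, let $v_n>0$ and $v_t$ be the components of $v$ along the outward normal and along the curved direction of the wall. Let $w$ be a unit vector in the plane of these two directions with $w\perp v$, and let $\mathcal R$ be the reflection in the wall. A free flight maps $\delta q$ to $\delta q+t\,\delta v$, and a collision acts by

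$$
\delta q\mapsto\mathcal R\,\delta q,\qquad 
\delta v\mapsto\mathcal R\,[\delta v-\kappa\,(w\cdot\delta q)\,w],\qquad 
\kappa=\frac{2(v_n^2+v_t^2)}{Rv_n}. \tag{1}
$$

The flux through the wall has a density proportional to $v_n$, so Oseledets' theorem applies.

The *reduced tangent space* consists of the vectors with $\delta E=\delta L=0$, modulo the flow direction $(v,0)$ and the rotation $(iq,iv)$. It is symplectic of dimension $4N-8$. All other exponents vanish, so at most $2N-4$ exponents are positive.

We use the following theorem of Katok and Strelcyn [13]. Let a map preserve a smooth probability measure and be a $C^2$ diffeomorphism off a singular set. Suppose that the $s$-neighborhood of this set has measure at most a positive power of $s$. Suppose also that the first two derivatives of the map and its inverse are bounded by a negative power of the distance to this set. Then the entropy is the mean sum of the positive exponents.

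Our collision map is semialgebraic, and analytic off a semialgebraic set of positive codimension. The two hypotheses therefore follow from the volume bound for neighborhoods of such sets and from the Łojasiewicz inequality. Abramov's formula transfers the conclusion to the flow.

## III. Results

For $N=3$ we have $|q|^2\le1$, so the largest possible value of $L^2$ is $2E$.

**Theorem 1.** *There are constants $\varepsilon_0,c_1,c_2>0$ with the following property. Let $N=3$ and $L^2=2E(1-\varepsilon^2)$ with $0<\varepsilon<\varepsilon_0$. Then almost every trajectory has exactly two positive Lyapunov exponents, both at least $c_1/\varepsilon$, and*
$$2c_1/\varepsilon\le h_{\rm KS}\le c_2/\varepsilon .$$

These shells fill an open part of the energy surface. The three-body billiard therefore has positive Liouville entropy also when $L$ is not fixed.

The next two theorems concern the shell $L=0$ studied in [9].

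**Theorem 2.** *For every sufficiently large $N$, the shell $L=0$ contains a nonsingular orbit, periodic up to rotation, with exactly $2N-4$ positive Lyapunov exponents. Their sum lies between $0.18\,N$ and $3N$.*

**Theorem 3.** *For $L=0$ and every $N\ge3$, the mean collision rate $\nu$ and the entropy satisfy*
$$
\nu=2\sqrt{\frac N\pi}\;\frac{\Gamma(N-\frac12)}{\Gamma(N-1)},\qquad h_{\rm KS}\le4\sqrt{N(N-2)} . \tag{2}
$$

Formula (2) reproduces the simulated rates:

| $N$ | 3 | 10 | 30 | 100 | 300 |
|---|---|---|---|---|---|
| $\nu$ from (2) | 2.598 | 10.56 | 33.14 | 112.1 | 337.8 |
| $\nu$ from [9] | 2.60 | 10.6 | 33.1 | 112 | 338 |

*Proof of Theorem 3.* We combine the virial theorem with a volume estimate in the spirit of [14].

At fixed $q$, the velocity is uniform on a sphere of radius $\sqrt{2N}$ in the $(2N-3)$-dimensional space orthogonal to $iq$. This space contains the wall normal. Let a bar denote the average over this sphere, and let $\langle\cdot\rangle$ denote the average over collisions, which carries the weight $v_n$. Then

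$$
\langle v_n\rangle=\frac{\overline{v_n^2}}{\overline{|v_n|}}=\sqrt{\frac{\pi N}{2}}\,\frac{\Gamma(N-1)}{\Gamma(N-\frac12)},\qquad 
\langle v_t^2/v_n\rangle=\frac{\overline{v_t^2}}{\overline{|v_n|}}\le\langle v_n\rangle .
$$

The bounded function $q\cdot v$ grows at the rate $2N$ and drops by $2Rv_n$ at a collision. Hence $\nu\langle v_n\rangle=\sqrt2N$. This gives $\nu$, and also $\nu\langle\kappa\rangle\le8N$.

Now use the squared norm $|\delta q|^2/l+l|\delta v|^2$, with $l>0$. Free flight expands $n$-dimensional volumes at a rate at most $n/2l$. The map (1) has only one singular value above 1, whose logarithm is $\operatorname{arsinh}(\kappa l/2)\le\kappa l/2$. The mean sum of the $n$ largest exponents is therefore at most

$$
\min_l\Big(\frac n{2l}+\frac{l\,\nu\langle\kappa\rangle}2\Big)=\sqrt{n\,\nu\langle\kappa\rangle}. \tag{3}
$$

Take $n=2N-4$. ∎

## IV. Defocusing mechanism for three bodies

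This section proves Theorem 1. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are independent of $\varepsilon$ and of the trajectory.

### A. The limit of rigid rotation

Rescale the speed to $|v|=1$ and take $L=\sqrt{1-\varepsilon^2}$. Label the pairs $a,b,c$, with relative positions $r_a$ and relative velocities $v_a$. Put

$$|r_a|^2=1-2\varepsilon^2z_a,\qquad r_a\cdot v_a=\varepsilon d_a,$$

and measure time in units of $\varepsilon$. The table is $z_a,z_b,z_c\ge0$.

We have $|q|^2=1-\frac23\varepsilon^2\sum z_a$. The part of $v$ orthogonal to $iq$ has squared length

$$1-L^2/|q|^2=\varepsilon^2\Big(1-\tfrac23\sum z_a\Big)\Big/|q|^2 .$$

Thus $z$ and $d$ are bounded, the triangle is nearly equilateral, and $|v_a|^2=1+O(\varepsilon)$. We fix one of the two orientations of the triangle. Then $(z,d)$ are coordinates modulo rotations, and the motion obeys

$$
\begin{aligned}
&\text{flight:}&& \dot z_a=-d_a,\qquad \dot d_a=|v_a|^2=1+O(\varepsilon),\\
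&a\text{-collision:}&& d_a\mapsto-d_a,\qquad d_b\mapsto d_b-\big(\tfrac12+O(\varepsilon^2)\big)d_a\quad(b\ne a).
\end{aligned}\tag{4}
$$

The flight equations, the shell and the reduced form $\omega=\frac32\varepsilon^{-3}\,dq\wedge dv$ depend analytically on $\varepsilon$, including at $\varepsilon=0$. The magnetic term of the reduction contributes $O(\varepsilon)$ to $\omega$. At $\varepsilon=0$ the shell and the form are

$$
\sum z_a+\sum d_a^2-\tfrac16\Big(\sum d_a\Big)^2=\tfrac32,\qquad 
\omega=\sum_{a,b}\big(\delta_{ab}-\tfrac16\big)\,dz_a\wedge d\dot z_b .
$$

This is a particle falling in a wide wedge.

Let $\mathcal M$ be the four-dimensional symplectic space of free trajectories on the shell, modulo rotations and ignoring the walls. Its tangent spaces are the reduced tangent spaces. At $\varepsilon=0$, put $h_a=z_a+d_a^2/2$. Each ordered pair $(a,b)$ then gives a chart of $\mathcal M$,

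$$
h=h_a,\qquad x=d_b-d_a,\qquad H=h_a+h_b+\tfrac16x^2,\qquad y=d_c-d_b . \tag{5}
$$

The shell becomes $h_a+h_b+h_c+\frac13(x^2+xy+y^2)=\frac32$, and substitution gives

$$\omega=dh\wedge dx+dH\wedge dy. \tag{6}$$

The trajectories that meet the table lie in a fixed compact set. We work in a much larger box.

### B. Canonical coordinates

Give $x$ weight 1, give $h$ and $H$ weight 2, and give $y$ weight 0. We write $R_k$ for any smooth function of $(h,x,H,y,\varepsilon)$ whose Taylor expansion at $h=x=H=0$ has only terms of weight at least $k$. We write $S$ for any smooth function of $(h,H,y,\varepsilon)$.

**Lemma 1.** *The charts (5) extend smoothly to small $\varepsilon>0$ in such a way that (6) and the following formulas hold.*

*An $a$-collision, in chart $(a,b)$, changes only $x$:*
$$x\mapsto x+\tfrac32\sqrt{2h}. \tag{7}$$

*The change from chart $(a,b)$ to chart $(b,a)$, called an exchange, is*
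$$
h'=H-h-\tfrac16x^2+\varepsilon R_2,\quad x'=-x+\varepsilon R_1,\quad H'=H+\varepsilon R_3,\quad y'=y+x+\varepsilon R_1. \tag{8}
$$

*The change from chart $(a,b)$ to chart $(a,c)$, called a turn, is*
$$
h'=h,\quad x'=x+y+\varepsilon S,\quad H'=\tfrac32-H+h-\tfrac16y^2+\varepsilon S,\quad y'=-y+\varepsilon S. \tag{9}
$$

*Moreover, $h=(1+O(\varepsilon))(z_a+d_a^2/2|v_a|^2)$, and $h=x=H=0$ on the curve $\mathcal C$ of free trajectories that pass through $z_a=z_b=d_a=d_b=0$.*

*Proof.* At $\varepsilon=0$ all formulas follow from (4) and (5).

*The collision.* We use the action of the circular billiard as an interpolating Hamiltonian (compare [15]). Let $(\xi_1,\xi_2)$ be orthonormal Jacobi vectors with $\xi_1=r_a/\sqrt2$. Write their unscaled velocities as $e^{i\psi_1}\cos\chi$ and $e^{i\psi_2}\sin\chi$, and set

$$\psi=\psi_1-\psi_2,\qquad L_a=\tfrac12\,ir_a\cdot v_a,\qquad P=\cos\chi\;\xi_2\cdot e^{i\psi_2}-\sin\chi\;\xi_1\cdot e^{i\psi_1}.$$

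On $\mathcal M$ we have $dq\wedge dv=d\psi\wedge dL_a+dP\wedge d\chi$. The grazing angle $\varphi$ is given by $\cos\varphi=2L_a/|v_a|$, where $|v_a|=\sqrt2\cos\chi$. With $W=|v_a|(\sin\varphi-\varphi\cos\varphi)$, a collision fixes $L_a$ and $\chi$ and gives

$$\Delta\psi=2\varphi=-\partial W/\partial L_a,\qquad \Delta P=\sqrt2\sin\chi\sin\varphi=-\partial W/\partial\chi .$$

It is thus the time-one Hamiltonian flow of $W$.

Define $h_a$ by $(2h_a)^{3/2}=3W/\varepsilon^3$. We have $\sin^2\varphi=\varepsilon^2(2z_a+d_a^2/|v_a|^2)$, and $3(\sin\varphi-\varphi\cos\varphi)/\sin^3\varphi$ is analytic in $\sin^2\varphi$ with value 1 at zero. So $h_a$ is smooth and has the stated form. With respect to $\omega$, the collision is generated by $\frac12(2h_a)^{3/2}$. Hence (7) holds in all canonical coordinates with $h=h_a$.

*The charts.* Moser's method gives canonical coordinates on the box that depend smoothly on $\varepsilon$ and reduce to (5). Solve $\partial_\varepsilon h_a+\{h_a,F\}=0$ by integrating along the flow lines of $h_a$, which cross $x=0$ transversally. The isotopy generated by $F$ makes $h_a$ the first coordinate.

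The curve $\mathcal C$ is now a graph over $y$ inside $h=0$. We apply canonical changes of the forms

$$(H,y)\mapsto\big(H/f_1'(y),\,f_1(y)\big),\qquad (x,H)\mapsto\big(x-f_2(y),\;H+hf_2'(y)-f_3(y)\big).$$

They can be chosen $O(\varepsilon)$-close to the identity so that $x=H=0$ on $\mathcal C$, and so that $y$ equals the value of $d_c$ at the point of double tangency. The exchange then fixes $\mathcal C$ pointwise.

*The turn.* It is canonical and preserves $h$, so it commutes with translations of $x$. This gives (9).

*The exchange.* Since $\mathcal C$ is fixed, $h'$, $x'$, $H'$ and $y'-y$ have weight at least 1. At a double tangency, $dh_a$ and $dh_b$ are multiples of $d|r_a|^2$ and $d|r_b|^2$. Thus $\partial_xh'=\pm\{h_a,h_b\}$ vanishes on $\mathcal C$, and $h'$ has weight at least 2.

Contracting the invariance of (6) with $\partial_y$ gives

$$y'_y\,dH'=dH+h'_y\,dx'-x'_y\,dh'+H'_y\,dy'.$$

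The $dx$ component first shows that $H'_x$ has weight at least 1, so that $H'$ has weight at least 2. The same component then shows that $H'_x$ has weight at least 2. The $dh$ and $dH$ components give $H'_h=0$ and $H'_H=1$ on $\mathcal C$. Hence $H'-H$ has weight at least 3.

These vanishing conditions hold for every $\varepsilon$. Subtracting the map at $\varepsilon=0$ gives (8). ∎

### C. Geometry of a trajectory

Group the collisions into maximal *runs* with the same pair. Run $j$ has label $a_j$ and $p_j$ collisions, and its value of $h$ is $h_j=u_j^2/2$. By (7) it advances $x$ by

$$J_j=\tfrac32p_ju_j .$$

Since $x$ is bounded, every run is finite and $J_j\lesssim1$.

*Flight $j$* joins run $j$ to run $j+1$. We describe it in chart $(a_j,a_{j+1})$, with coordinates $(h_j,x_j,H_j,y_j)$. Its natural scale is

$$\eta_j=u_j+u_{j+1}\lesssim1 .$$

To pass from flight $j-1$ to flight $j$, we apply an exchange, then run $j$, and then a turn if $a_{j+1}\ne a_{j-1}$. In that case we call $j$ a turn and write $Y_j$ for the value of $y$ just before the turn. Otherwise we put $Y_j=0$. Lemma 1 gives

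$$x_{j-1}+x_j=J_j+Y_j+\varepsilon R_1+\varepsilon S, \tag{10}$$

where $R_1$ is evaluated on flight $j-1$, and $S$ occurs only at a turn. A *block* consists of the flights $k\le j<k'$, where $k$ and $k'$ are consecutive turns.

**Lemma 2.** *For small $\varepsilon$ the following hold.*

1. $|u_j-u_{j+1}|-O(\varepsilon\eta_j)\le x_j\le\eta_j+O(\varepsilon\eta_j)$, *and* $H_j\asymp\eta_j^2$.
2. *At a turn, $Y_j\ge-O(\varepsilon)$ and $x_{j-1}+x_j\ge c_0$, for a constant $c_0>0$.*
3. *Turns occur infinitely often in both time directions. Within a block all $\eta_j$ are comparable to one value $\eta$. The block has $O(1/\eta)$ flights and lasts a time $O(1)$.*
4. *If $x_j<\eta_j/10$, then $p_{j+1}=1$, $u_{j+1}\ge0.44\,\eta_j$ and $x_{j+1}\ge\eta_j/5$.*

*Proof.* (1) Let flight $j$ go from wall $a$ to wall $b$ in a time $T$. By (4),

$$0\le T\le2(1+O(\varepsilon))\min(u_j,u_{j+1}),\qquad d_b-d_a=\eta_j-T+O(\varepsilon\eta_j).$$

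The smooth function $x-(d_b-d_a)$ vanishes at $\varepsilon=0$ and at double tangencies, so it is $O(\varepsilon\eta_j)$. This bounds $x_j$. The first formula in (8) then gives $H_j=h_j+h_{j+1}+x_j^2/6+O(\varepsilon\eta_j^2)$.

(2) Let the runs $j-1,j,j+1$ have labels $b,a,c$. Between the last $b$-collision and the first $c$-collision,

$$\frac{d}{dt}(z_b-z_c)=d_c-d_b=Y_j+O(\varepsilon). \tag{11}$$

This interval has length $O(J_j+1)=O(1)$, and $z_b-z_c$ passes from negative to positive values in it. Hence $Y_j\ge-O(\varepsilon)$.

By (10) and part 1, the numbers $|Y_j|,u_{j-1},u_j,u_{j+1}$ are all $O(|x_{j-1}+x_j|+\varepsilon)$. On the other hand, (8) and (9) give $H_{j-1}+H_j-h_j+Y_j^2/6=\frac32+O(\varepsilon)$. This forces $x_{j-1}+x_j\ge c_0$.

(3) If $j+1$ is not a turn, part 1 and (10) give

$$\eta_j\le|u_j-u_{j+1}|+2u_{j+1}\le\tfrac73x_j+\tfrac43x_{j+1}+O(\varepsilon\eta_j).$$

Also $y_{j+1}=y_j+x_j+O(\varepsilon\eta_j)$, and $y$ is bounded. Summation gives $\sum\eta_j\lesssim1$ over any stretch without turns. By (8), $H_{j+1}/H_j=1+O(\varepsilon\eta_j)$, so the $\eta_j$ in the stretch are comparable. The stretch is therefore finite, with $O(1/\eta)$ flights. By (10), its duration is $O(\sum(J_j+\eta_j))=O(1)$.

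(4) Part 1 gives the bound on $u_{j+1}$. On flight $j$, the difference $z_a-z_b$ starts out negative and has derivative at most $0.11\,\eta_j$. The $b$-collision lowers this derivative by $\frac32(1+O(\varepsilon))u_{j+1}$, to below $-\eta_j/2$. A second $b$-collision would come a time $2(1+O(\varepsilon))u_{j+1}$ later. This is at least $(1-O(\varepsilon))T$, so $z_a$ would then be negative. Hence $p_{j+1}=1$.

Finally, $x_j+x_{j+1}\ge J_{j+1}/2\ge0.33\,\eta_j$. Without a turn this follows from (10). At a turn it follows from $x_j+x_{j+1}\ge\max(c_0,\,J_{j+1}-O(\varepsilon))$. ∎

### D. Growth of tangent vectors

Follow a reduced tangent vector along the trajectory, and define

$$
\begin{aligned}
Q_j&=\delta h_j\,\delta x_j+\delta H_j\,\delta y_j,\\
D_j&=\eta_j\,\delta x_j^2+(\delta h_j^2+\delta H_j^2)/\eta_j+\eta_j^3\,\delta y_j^2+\delta Y_j^2,\\
g_j&=\tfrac32p_j\,\delta h_j^2/u_j+\tfrac13x_j^+\,\delta x_j^2+\tfrac13Y_j^+\,\delta Y_j^2,
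\end{aligned}
$$

where $x^+=\max(x,0)$. Here $Q$ is Wojtkowski's form, $g$ is its gain, and $D$ measures the errors.

By Lemma 2(1), the remainders on flight $j$ and at turn $j$ satisfy

$$|\delta R_k|\lesssim\eta_j^{k-3/2}D_j^{1/2},\qquad |\delta S|\lesssim(D_{j-1}+D_j)^{1/2}. \tag{12}$$

Substituting (7)–(9) into $Q$, we find the following changes.

- Run $j$ adds exactly $\frac32p_j\,\delta h_j^2/u_j$.
- The exchange on flight $j$ adds $\frac13x_j\,\delta x_j^2+O(\varepsilon D_j)$.
- Turn $j$ adds $\frac13Y_j\,\delta Y_j^2+O(\varepsilon(D_{j-1}+D_j))$.

By Lemma 2, negative values of $x_j$ and $Y_j$ can be absorbed in the errors. Therefore

$$Q_n-Q_{m-1}\ge\sum_{j=m}^{n-1}g_j-O(\varepsilon)\sum_{j=m-1}^nD_j. \tag{13}$$

The next lemma shows that the gains dominate the errors, whatever the scale and length of a block.

**Lemma 3.** *Let $B$ be a block, and let $B^*$ be $B$ enlarged by three indices on each side. Then*
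$$\sum_{j\in B}D_j\lesssim\sum_{j\in B^*}(g_j+\varepsilon^2D_j).$$

*Proof.* Put $A_j=\sum_{|i-j|\le2}(g_i+\varepsilon^2D_i)$. We bound the terms of $D_j$ one at a time.

*The terms $\delta h$ and $\delta H$.* We have $\delta h_j^2/\eta_j\lesssim g_j$ and $\delta h_{j+1}^2/\eta_j\lesssim g_{j+1}$. By (8),

$$\delta H_j=\delta h_j+\delta h_{j+1}+\tfrac13x_j\,\delta x_j-\varepsilon\,\delta R_2 .$$

With (12) and Lemma 2(1), this gives $\delta H_j^2/\eta_j\lesssim A_j$.

*The term $\delta Y$.* Let $j$ be a turn with labels $b,a,c$ as in (11). Fix a small constant $\gamma\ll c_0$, and take $\varepsilon\ll\gamma$. We show that $\delta Y_j^2\lesssim A_j$ in each of three cases.

(i) If $Y_j\ge\gamma$, then $\delta Y_j^2\lesssim g_j$.

(ii) If $u_j,x_{j-1},x_j\ge\gamma$, then $p_j$ is bounded. So $\delta J_j^2$, $\delta x_{j-1}^2$ and $\delta x_j^2$ are bounded by gains. The claim follows by varying (10).

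(iii) Otherwise $Y_j<\gamma$, and one of $u_j,x_{j-1},x_j$ is below $\gamma$. Suppose first that $x_j\ge x_{j-1}$, so that $x_j\ge c_0/2$. Then $u_j<\gamma$ or $x_{j-1}<\gamma$. In both cases (10) gives $u_j\le\frac23x_j+O(\gamma)$. Lemma 2(1) then yields

$$\tfrac13x_j-O(\gamma)\le u_{j+1}\le\tfrac53x_j+O(\gamma).$$

By (11), $z_b=O(\gamma)$ at the first $c$-collision. Just after that collision, (4) gives

$$
\begin{aligned}
d_c&=-u_{j+1}+O(\gamma),\\
d_b&=\tfrac12u_{j+1}+O(\gamma),\\
d_a&=\tfrac12u_{j+1}-x_j+O(\gamma)\le-\tfrac16x_j+O(\gamma).
\end{aligned}
$$

So $z_b$ reaches zero within a time $O(\gamma)$, while $z_a$ and $z_c$ increase. The next collision is thus with $b$, and $j+1$ is a turn. By (8) and (9),

$$Y_j+Y_{j+1}=x_j+\varepsilon R_1+\varepsilon S. \tag{14}$$

Hence $x_j$ and $Y_{j+1}$ are both at least $c_0/3$, and $\eta_j\asymp1$. Varying (14) gives $\delta Y_j^2\lesssim A_j$.

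If instead $x_{j-1}>x_j$, we apply the same argument to (4) with time reversed. It shows that $j-1$ is a turn and that $x_{j-1},Y_{j-1}\ge c_0/3$. We then use (14) with index $j-1$.

*The term $\delta x$.* If $x_j\ge\eta_j/10$, then $\eta_j\,\delta x_j^2\lesssim g_j$. Otherwise Lemma 2(4) gives $\eta_j(\delta J_{j+1}^2+\delta x_{j+1}^2)\lesssim g_{j+1}$. Varying (10) with index $j+1$, and using the bound on $\delta Y_{j+1}$, we obtain $\eta_j\,\delta x_j^2\lesssim A_j+A_{j+1}$.

*The term $\delta y$.* Let $B$ begin at the turn $k$ and have scale $\eta$. Then $\delta y_k=-\delta Y_k+\varepsilon\,\delta S$. Inside $B$ we have $\delta y_{j+1}=\delta y_j+\delta x_j+\varepsilon\,\delta R_1$. There are $O(1/\eta)$ flights, so the Cauchy–Schwarz inequality gives

$$\sum_{j\in B}\eta^3\delta y_j^2\lesssim\delta y_k^2+\sum_{j\in B}\big(\eta\,\delta x_j^2+\varepsilon^2D_j\big).$$

The terms on the right have already been bounded. ∎

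*Proof of Theorem 1.* Number the blocks consecutively, and let $\mathcal D_i$ be the sum of $D_j$ over block $i$. At the first flight $k$ of block $i$ we have $\delta y_k=-\delta Y_k+\varepsilon\,\delta S$, so $|Q_k|\lesssim\mathcal D_{i-1}+\mathcal D_i$.

Put $\Sigma_r=\sum_{|i|\le5r}\mathcal D_i$. Sum Lemma 3 over the blocks with $|i|\le5r$. Then bound the gains by (13), applied between the first flights of blocks $-5r-4$ and $5r+4$. The result is

$$\Sigma_r\lesssim(\Sigma_{r+1}-\Sigma_r)+\varepsilon\,\Sigma_r .$$

For small $\varepsilon$ it follows that

$$\Sigma_{r+1}\ge(1+c_3)\,\Sigma_r,$$

with a constant $c_3>0$. Also $\Sigma_0>0$ for every nonzero vector.

Now take a vector in an Oseledets space with exponent $\lambda$, measured in scaled time. By Lemma 2(3), the blocks in $\Sigma_r$ lie within times $|t|\lesssim r$. For almost every trajectory, the number of flights in this interval grows at most linearly with $r$. Since $\ln u$ is integrable over collisions, the weights $1/\eta_j\le1/u_j$ are $e^{o(r)}$. Therefore

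$$\Sigma_r\le\exp\big(O(|\lambda|r)+o(r)\big).$$

Comparing the two bounds gives $|\lambda|\gtrsim1$. The four reduced exponents come in opposite pairs, so exactly two are positive. In unscaled time they are at least $c_1/\varepsilon$.

For the upper bound, note that a collision and the accompanying changes of chart expand vectors by at most $O(1/u)$. The flux per unit scaled time has density $O(u)$ on a bounded set. The mean largest exponent is thus $O(1)$ in scaled time. The entropy formula of Section II completes the proof. ∎

## V. Defocusing mechanism for $N$ bodies

This section proves Theorem 2. We construct an orbit on which each particle moves as in a circular billiard, while collision partners keep changing.

### A. The orbit

Write $N=N_++N_-$ with $N_\pm$ coprime and $0<N_+-N_-\le4$. The difference can be taken as 1 for odd $N$, as 2 for $N\equiv0\pmod4$, and as 4 for $N\equiv2\pmod 4$.

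We choose the unit of time so that one collision occurs at each integer time $k$. It involves particle $k\bmod N_+$ of the first group and particle $k\bmod N_-$ of the second. They are located at

$$\pm\rho_\pm e^{ik\Delta},\qquad \rho_++\rho_-=1 .$$

Between collisions each particle follows a chord of its circle, with angle of incidence $\phi_\pm$. The first group circulates counterclockwise and the second clockwise. This requires $N_\pm\Delta\equiv\pi\mp2\phi_\pm\pmod{2\pi}$. Since $N_\pm$ are coprime, such a $\Delta$ exists if

$$N_-\phi_++N_+\phi_-=\pi m/2,\qquad m\equiv N \pmod 2. \tag{15}$$

The collision law holds if the two normal speeds agree, and we also impose $L=0$. These two conditions read

$$
u:=\frac{2\rho_+\cos^2\phi_+}{N_+}=\frac{2\rho_-\cos^2\phi_-}{N_-},\qquad \rho_+^2\sin2\phi_+=\rho_-^2\sin2\phi_- . \tag{16}
$$

Eliminating $\rho_\pm$ gives

$$f(\phi_-)-f(\phi_+)=\ln(N_+/N_-),\qquad f(\phi)=\tfrac12\ln\sin2\phi-2\ln\cos\phi .$$

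Choose $m$ with $|m-N/3|\le1$. Since $f'(\pi/6)=\sqrt3$, this equation and (15) have a solution for large $N$ with $\phi_\pm=\pi/6+O(1/N)$ and $\phi_->\phi_+$. It satisfies

$$0<\ln\frac{\rho_+}{\rho_-}=\big(\tfrac13+o(1)\big)\ln\frac{N_+}{N_-}\le\frac{8/3+o(1)}N .$$

We check that no other pair reaches a wall. At an integer time, a particle that is not colliding has radius at most

$$\rho_\pm\Big[1-4\cos^2\phi_\pm\,\frac{N_\pm-1}{N_\pm^2}\Big]^{1/2}=\rho_\pm\, e^{-(3+o(1))/N}<\rho_- .$$

So at integer times only the colliding pair has distance 1. Distances are convex functions of time during a flight, so all of them stay below 1 in between. The orbit is therefore nonsingular. Its total momentum vanishes because it is bounded.

One time step, followed by a rotation and a relabeling, returns the orbit to its initial state. We call the derivative of this map the *step map*.

### B. Counting the exponents

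Write $\delta v_i=(\alpha_i+i\sigma_i)v_i$ with $\alpha_i,\sigma_i$ real, and define

$$
Q=\delta q\cdot\delta v-\sum_iS_i(\delta v_i),\qquad 
S_i=(r_i\cdot v_i)(\alpha_i^2+\sigma_i^2)+2(ir_i\cdot v_i)\,\alpha_i\sigma_i .
$$

This form is constant during flights. Adding the flow direction changes it by $\delta E$, and adding the rotation changes it by $-\delta L$. It is therefore defined on the reduced tangent space.

At a collision, let $e_\pm$ be the outward radial unit vectors. Put $s_\pm=\pm\tan\phi_\pm$ and $\tau_\pm=\delta v_\pm\cdot ie_\pm$. Just before the collision,

$$S_\pm=\rho_\pm\big[\tau_\pm^2/u+u(1-s_\pm^2)\,\alpha_\pm^2\big]. \tag{17}$$

Just after it, the same formula holds with $u$ replaced by $-u$.

With $\tan\beta=(s_++s_-)/2$, the data in (1) are

$$w_\pm=(ie_\pm\cos\beta-e_\pm\sin\beta)/\sqrt2,\qquad \kappa=4u/\cos^2\beta .$$

Thus $\tau_+$ and $\tau_-$ jump by the same amount $\Delta\tau$, and $\delta q\cdot\delta v$ drops by $\kappa(w\cdot\delta q)^2=(\Delta\tau)^2/2u$. Using $\rho_++\rho_-=1$, and marking outgoing values by primes, we obtain

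$$
Q'-Q=\sum_\pm\rho_\pm\Big[\frac{(\tau_\pm+\tau_\pm')^2}{2u}+u(1-s_\pm^2)\big(\alpha_\pm^2+\alpha_\pm'^2\big)\Big]\ge0, \tag{18}
$$

because $|s_\pm|<1$.

Suppose that the reduced step map has an eigenvalue of modulus one. The sum of $Q$ over the real and imaginary parts of its eigenvector is then constant in time. So (18) vanishes at every collision for both parts. It follows that all $\alpha_i$ vanish and that each $\sigma_i$ is constant in time.

Momentum conservation forces $\sigma_i=\sigma_j$ for every colliding pair. Every pair from different groups collides, so all $\sigma_i$ agree. After subtracting a rotation, we have $\delta v\equiv0$.

We show that such a solution is a multiple of the flow direction, using the method of advances from hard-ball systems [16]. Since $w\cdot\delta q=0$ at every collision, collision $k$ is delayed by some time $\theta_k$, and both collision points move by the same vector $X_k$. Along the chords,

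$$X_{k+N_\pm}-X_k=V_\pm e^{ik\Delta}\,(\theta_{k+N_\pm}-\theta_k),\qquad V_\pm=\mp u(1-is_\pm). \tag{19}$$

The norm of $\delta q$ is constant, so these sequences $\theta$ form a finite-dimensional, shift-invariant space of bounded sequences. Its complexification is spanned by sequences $\mu^k$.

Put $\mu_\pm=\mu^{N_\pm}$ and $\zeta_\pm=e^{iN_\pm\Delta}=-(1-is_\pm)/(1+is_\pm)$. Eliminating $X$ from (19) gives

$$V_+(\mu_+-1)(\mu_-\zeta_--1)=V_-(\mu_--1)(\mu_+\zeta_+-1).$$

The complex conjugate of (19) gives the same equation with $s_\pm$ replaced by $-s_\pm$.

If neither $\mu_\pm$ equals 1, put $Z_\pm=(\mu_\pm+1)/(\mu_\pm-1)$. The two equations become

$$\sum_\pm\frac{Z_\pm-is_\pm}{1+s_\pm^2}=0,\qquad \sum_\pm\frac{Z_\pm+is_\pm}{1+s_\pm^2}=0 .$$

Their difference gives $\sin2\phi_+=\sin2\phi_-$, which is false. So one of $\mu_\pm$ equals 1. The other then equals 1 as well, because $\zeta_\pm\ne1$, and coprimality gives $\mu=1$.

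Thus $\theta$ is constant, and subtracting the flow direction makes it zero. By (19), $X_k$ is then constant. It vanishes because the center of mass is fixed.

The reduced step map therefore has no eigenvalue on the unit circle. Since it is symplectic of dimension $4N-8$, exactly $2N-4$ exponents are positive.

### C. The sum of the exponents

Consider a subspace $\{\delta q=U\delta v:\ \delta v\perp v\}$, with $\delta q$ taken modulo $v$, on which $Q\ge0$. Any sufficiently large multiple of the identity is such a $U$.

Flights leave $\delta v$ unchanged. By (1), a collision multiplies volumes in $\delta v$ by $|1-\kappa\,w\cdot Uw|$. Since $Q\ge0$, formula (17) with $\beta\to0$ and $s_\pm^2\to\frac13$ gives

$$\kappa\,w\cdot Uw\ge\kappa\sum_\pm S_\pm(w_\pm)=2+\tfrac14+o(1).$$

The factor is thus at least $\frac54+o(1)$. In particular the image subspace is again a graph, and $Q\ge0$ on it by (18). The estimate therefore applies at every collision.

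The particle speeds are $(\sqrt3+o(1))/N$. After rescaling to $E=N$, the collision rate is $\nu=(\sqrt{2/3}+o(1))N$. The sum of the positive exponents bounds the growth rate of every volume, so it is at least

$$\big(\sqrt{2/3}\,\ln\tfrac54+o(1)\big)N>0.18\,N .$$

In the same units $\nu\kappa=(4+o(1))N$. The argument leading to (3) then bounds the sum by $(\sqrt8+o(1))N<3N$. This proves Theorem 2. ∎

## VI. Conclusions

The self-bound three-body billiard is completely hyperbolic on all shells near maximal angular momentum. On these shells the count of $2N-4$ positive exponents holds almost everywhere, and the KS entropy has order $(1-L^2/L_{\max}^2)^{-1/2}$. At zero angular momentum, the same count and a linear sum of exponents hold on explicit orbits for all large $N$. The collision rate is known exactly, and the entropy grows at most linearly.

These results do not establish everything that the simulations in [9] suggest. The orbits of Theorem 2 have measure zero, so positivity of the Liouville entropy remains open for $L=0$ and for $N\ge4$. We have not proved ergodicity or the logarithmic growth of the largest exponent. The threshold $\varepsilon_0$ and the smallest admissible $N$ in Theorem 2 have not been computed.

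## References

[1] L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).

[2] L. A. Bunimovich and J. Rehacek, Commun. Math. Phys. **189**, 729 (1997).

[3] L. A. Bunimovich and G. Del Magno, Commun. Math. Phys. **262**, 17 (2006).

[4] M. P. Wojtkowski, Commun. Math. Phys. **273**, 283 (2007).

[5] X. Jin and P. Zhang, Nonlinearity **34**, 92 (2021).

[6] W. Fan and B. Hasselblatt, arXiv:2610.26441.

[7] T. Gilbert and D. P. Sanders, arXiv:1009.0337.

[8] T. Papenbrock, arXiv:chao-dyn/9905007.

[9] T. Papenbrock, arXiv:chao-dyn/9909009.

[10] T. Papenbrock and T. Prosen, arXiv:chao-dyn/9905008.

[11] M. P. Wojtkowski, Commun. Math. Phys. **126**, 507 (1990).

[12] M. P. Wojtkowski, Fund. Math. **157**, 305 (1998).

[13] A. Katok and J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Mathematics 1222 (Springer, 1986).

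[14] A. Freire and R. Mañé, Invent. Math. **69**, 375 (1982).

[15] S. Marvizi and R. Melrose, J. Differential Geom. **17**, 475 (1982).

[16] N. Simányi and D. Szász, Ann. of Math. **149**, 35 (1999).
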